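\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\begin{document}

\title{\textbf{Rotating and Charged Simpson-Visser-AdS Black Holes:\\ Exact Phase Structure and Sharp Merger Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine analytically the thermodynamics of Simpson-Visser (SV) regular black holes in Anti-de Sitter (AdS) spacetime with arbitrary angular momentum and charge. The first law fixes a unique spin dependence of the throat size and makes the entropy a function of the horizon area. We then prove that, for every angular momentum, charge and SV-regularization parameter, there is exactly one critical point. Its exponents are the mean-field ones, and each lower pressure has exactly one first order transition. For the static neutral black hole we obtain the whole coexistence curve in closed parametric form. Next, we apply the second law to a merger of any number of black holes with arbitrary masses, spins and charges. We prove that the lower bound on the final area has a single maximum in the regularization parameter, and we find the largest factor by which it can exceed Hawking's bound. This factor lies between $1.049$ and $1.053$ for a binary, and tends to the root $1.1997$ of $\theta\tanh\theta=1$ for many black holes. A binary merger in which the area grows by $5.3\%$ or more therefore obeys the second law for every allowed value of the parameter.
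\end{abstract}

\section{Introduction}

\noindent Gravitational collapse of matter that obeys the usual energy conditions ends in a singularity once a trapped surface has formed \cite{Penrose}. Regular black holes, such as those of Bardeen and Hayward \cite{Bardeen,Hayward}, model what might take its place. A particularly economical model is due to Simpson and Visser \cite{SV}, who replaced the centre of the Schwarzschild geometry by a throat of radius $a$. Rotating and charged versions were given in \cite{MFL,FLMSV}.

\medskip\noindent Kumar, Srivastav and Channuie \cite{KSC} carried the static neutral model over to AdS spacetime and obtained its entropy by integrating the first law. Their plots show a van der Waals-like transition. They also show that the second law bound on the remnant of an equal mass merger first rises and then falls with $a$. These authors left the critical exponents open, and suggested that the merger bound might constrain $a$ through gravitational wave data.

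\medskip\noindent Since then, the critical value $a/l=1/\sqrt{24}$ of the static neutral model, where $l$ is the AdS radius, has been found in \cite{GPS}. The static charged model has been studied in \cite{AAF}, and equal mass merger bounds have been plotted for Hayward black holes in \cite{KSC2}. To our knowledge, neither the coexistence curve nor the shape of the merger bound has been derived, and neither the phase structure nor the merger bound has been established with spin. For the singular Kerr-Newman-AdS black hole, the critical point is usually obtained numerically or for slow rotation \cite{CCK,GKM,CWL}.

\medskip\noindent Rotation brings a known difficulty: for a deformed Kerr metric the first law need not be integrable \cite{RT}. For black holes with a running Newton constant, it is integrable when the deformation depends on the horizon area \cite{FL,CCIOY}. An integrability condition for parameterized Kerr metrics is given in \cite{BCCO}. We use this idea to select the rotating SV-AdS family. Our main results for this family are the following.
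\begin{enumerate}
\item For all $a>0$, angular momenta $J$ and charges $Q$, there is exactly one critical point, with exponents $(\alpha,\beta,\gamma,\delta)=(0,\frac12,1,3)$. There is exactly one transition at each subcritical pressure. No expansion in $a$, $J$ or $Q$ is used.
\item For $J=Q=0$, the coexistence curve is given exactly by eqs.~(\ref{xi}) and (\ref{coex}).
\item For any $N\geq2$ merging black holes, the lower bound on the final area has a single maximum in $a$. It exceeds Hawking's bound \cite{Hawking} by at most the factor $C_N$ of eq.~(\ref{CN}), and this factor is attained.
\end{enumerate}
As in \cite{KSC}, the first and second laws are taken as postulates, and the conserved charges are identified with those of the unregularized solution.

\medskip\noindent Section (2) introduces the geometry. Section (3) derives the entropy and the phase structure, and section (4) treats mergers. Section (5) discusses the results and their limits. Three inequalities for the mass function are proved in the appendix. We set $G=c=\hbar=k_B=1$.

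\section{Rotating and Charged SV-AdS Regular Black Holes}

\noindent Following \cite{MFL,FLMSV}, we replace $r$ by $y=\sqrt{r^2+b^2}$ in the coefficients of the Kerr-Newman-AdS metric and leave $dr$ unchanged. This gives
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\Big(dt-\frac{j\sin^2\vartheta}{\Xi}d\phi\Big)^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\vartheta}d\vartheta^2+\frac{\Delta_\vartheta\sin^2\vartheta}{\rho^2}\Big(j\,dt-\frac{y^2+j^2}{\Xi}d\phi\Big)^2,
\label{metric}
\end{equation}
where, with $p=1/l^2$,
\begin{align*}
\Delta&=(y^2+j^2)(1+py^2)-2\mu y+e^2, & \rho^2&=y^2+j^2\cos^2\vartheta,\\
\Delta_\vartheta&=1-pj^2\cos^2\vartheta, & \Xi&=1-pj^2>0 .
\end{align*}
The throat parameter $b>0$ is constant in each spacetime, but we allow it to depend on the mass, spin and charge. We require $b=a$ when $j=e=0$, so that the static neutral members are exactly the black holes of \cite{KSC}.

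\medskip\noindent The substitution $d\tilde t=dt+(y^2+j^2)dr/\Delta$, $d\tilde\phi=d\phi+j\Xi\,dr/\Delta$ removes $\Delta$ from all denominators. The determinant is $-\rho^4\sin^2\vartheta/\Xi^2$, and $\rho^2\geq b^2$. Thus the metric is smooth for all real $r$, and the ring singularity is absent.

\medskip\noindent Let $y_h$ be the largest root of $\Delta$, assumed simple. We have a black hole when $b<y_h$, with horizon at $r_h=\sqrt{y_h^2-b^2}$. Its area is $A=4\pi R^2$, where $R^2=(y_h^2+j^2)/\Xi$. The charges and potentials are
\[
M=\frac{\mu}{\Xi^2},\qquad J=jM,\qquad Q=\frac{e}{\Xi},\qquad \Omega=\frac{j(1+py_h^2)}{y_h^2+j^2},\qquad \Phi=\frac{e\,y_h}{y_h^2+j^2}.
\]
None of these contains $b$. They therefore obey the Kerr-Newman-AdS identities of \cite{CCK}, which at fixed $p$ read
\begin{gather}
dM=T_0\,d(\pi R^2)+\Omega\,dJ+\Phi\,dQ,\qquad T_0=\frac{\partial_y\Delta|_{y_h}}{4\pi(y_h^2+j^2)},\label{seed}\\
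m^2=w^2+4J^2\Big(\frac1{R^2}+p\Big),\qquad m\equiv2M,\qquad w\equiv R+\frac{Q^2}{R}+pR^3 .\label{mass}
\end{gather}
From now on a prime denotes $\partial/\partial R$ at fixed $J,Q,p$ and $a$. Then $T_0=m'/4\pi R$, and the non-extremal states are the triples $(R,J,Q)$ with $m'>0$. Since $m^2$ is convex in $R$, this condition selects a half-line of $R$ for each $J,Q$. Substituting $j=2J/m$ in $y_h^2=\Xi R^2-j^2$ gives the useful relation
\begin{equation}
y_h=\frac{Rw}{m}.
\label{yh}
\end{equation}

\section{Thermodynamic Properties and Phase Structure}

\noindent The surface gravity of eq.~(\ref{metric}) involves $\partial_r\Delta=(r/y)\,\partial_y\Delta$. The Hawking temperature is therefore
\[
T=\sqrt{\Gamma}\;T_0,\qquad \Gamma=1-\frac{b^2}{y_h^2}.
\]
Let $b$ be a continuous function of the state. Suppose that a $C^1$ entropy $S$ satisfies $dM=TdS+\Omega dJ+\Phi dQ$ on the black hole states, which are those with $\Gamma>0$. By eq.~(\ref{seed}), this is equivalent to
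\[
dS=\Gamma^{-1/2}\,d(\pi R^2).
\]
Hence $S$, and with it $\Gamma$, is locally a function of $R$ alone. By eqs.~(\ref{mass}) and (\ref{yh}), $y_h$ strictly decreases with $|J|$ at fixed $R$ and $Q$. So the naive choice $b\equiv a$ admits no entropy once $J$ is allowed to vary.

\medskip\noindent To find the admissible $b$, consider all states with a given $R$. This set is connected and contains the static neutral state. Indeed, $mm'=ww'-4J^2/R^3$ stays positive if we lower first $|J|$ and then $|Q|$ to zero. On this set $\Gamma$ is continuous, and it is locally constant wherever it is positive. If it is positive anywhere, it is therefore constant and equal to its static value $1-a^2/R^2$. We conclude that \textit{the first law holds if and only if the black holes are the states with $R>a$ and, for these states,}
\begin{equation}
b=a\,\frac{y_h}{R}=a\,\frac{w}{m}.
\label{b}
\end{equation}
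For the converse, eq.~(\ref{b}) gives $\Gamma=1-a^2/R^2$, and the first law integrates to
\begin{equation}
T=\frac{m'\sqrt{R^2-a^2}}{4\pi R^2},\qquad S=\pi\Big(R\sqrt{R^2-a^2}+a^2\,\mathrm{arccosh}\frac Ra\Big).
\label{TS}
\end{equation}
We have chosen $S=0$ at $R=a$, as in \cite{KSC}. For $J=0$ we have $b=a$, and eq.~(\ref{TS}) reproduces the entropy of that paper. For a neutral, asymptotically flat black hole with $\chi=J/M^2$, eq.~(\ref{b}) reads $b^2=\frac12a^2(1+\sqrt{1-\chi^2})$.

\bigskip\noindent\textbf{Branches of the Temperature:}

\medskip\noindent Fix $J$, $Q$ and $p>0$. The temperature tends to zero at the lower end of the allowed range of $R$, and to infinity as $R\to\infty$. Its slope is given by
\begin{equation}
\frac{RT'}{T}=\frac{a^2}{R^2-a^2}-\varepsilon,\qquad \varepsilon\equiv1-\frac{Rm''}{m'}.
\label{slope}
\end{equation}
Thus $T'>0$ outside the open set $U=\{R:\ m'>0,\ \varepsilon>0\}$, which does not depend on $a$. To study $U$, we define
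\begin{equation}
q=\frac{Q^2}{R^2},\quad u=pR^2,\quad v=q+u,\quad k=\frac{4J^2}{R^4},\qquad I=\{R>0:\ 4k+2v+3v^2\leq1\}.
\label{I}
\end{equation}
The function $4k+2v+3v^2$ is convex in $R$, so $I$ is a bounded interval, possibly empty. In the appendix we prove three properties of the mass function (\ref{mass}).
\begin{itemize}
\item[(M1)] $U\subset I$. On $U$ we have $\varepsilon\leq(1-3u)/(1+3u)$, with equality if and only if $J=Q=0$.
\item[(M2)] On $I$ we have $m'>0$ and $m''''\geq0$.
\item[(M3)] On $U$ we have $\partial_pm'>0$ and $\partial_p\varepsilon<0$, the derivatives being taken at fixed $R,J,Q$.
\end{itemize}

\noindent The fourth derivative of the entropy has the opposite sign to that of the mass. The binomial series of $S'=2\pi R\,(1-a^2/R^2)^{-1/2}$ is $2\pi R$ plus negative powers of $R$ with positive coefficients, so $S''''<0$. Now suppose that $T'=T''=0$ at some point. This point lies in $U\subset I$. Differentiating $M'=TS'$ three times, we find there
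\begin{equation}
S'\,T'''=M''''-TS''''>0 .
\label{third}
\end{equation}
This holds for every $a>0$, and it lets us count the zeros of $T'$.

\medskip\noindent First, $U$ is an interval. On $I$ we have $(Rm''-m')'=Rm'''$, and $m'''$ is non-decreasing by (M2). The slope of $Rm''-m'$ can therefore change sign only from negative to positive. The subset of $I$ on which $Rm''-m'<0$, which is $U$, is thus connected.

\medskip\noindent Next, on $U$ we write eq.~(\ref{slope}) as
\begin{equation}
\frac{RT'}{T}=\frac{1+\varepsilon}{R^2-a^2}\,\big(a^2-B\big),\qquad B\equiv\frac{\varepsilon R^2}{1+\varepsilon}.
\label{B}
\end{equation}
The function $B$ is independent of $a$ and satisfies $0<B<R^2$. It tends to zero at both ends of $U$, because an end point is either $R=0$ or a point of $I$ with $\varepsilon=0$. Suppose that $B'(R_0)=0$, and apply eq.~(\ref{B}) with the particular value $a^2=B(R_0)$. Then $T'=T''=0$ at $R_0$, and eq.~(\ref{third}) gives $B''(R_0)<0$. Every stationary point of $B$ is thus a strict maximum, so there is exactly one. We denote the maximum value by $a_c^2(p)$, and set $a_c=0$ if $U$ is empty.

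\medskip\noindent We now return to a general $a$. Any solution of $B=a^2$ has $R>a$ and so is a black hole. Hence $T'$ has two simple zeros for $a<a_c$, one double zero for $a=a_c$, and no zero for $a>a_c$.

\medskip\noindent It remains to vary $p$. The function $a_c(p)$ has the following properties.
\begin{itemize}
\item It is continuous. By (M1) and (M2), $B$ extended by zero outside $U$ is continuous in $(R,p)$. It is also bounded by $R^2$ and vanishes for $3pR^2\geq1$.
\item It is strictly decreasing wherever it is positive. If we lower $p$, a point of $U$ stays in $I$. By (M3) its $\varepsilon$ grows, so it stays in $U$ and its $B$ grows.
\item It diverges as $p\to0$. At $p=0$ we have $\varepsilon\to1$ as $R\to\infty$, so $B$ is unbounded, and $B$ is continuous in $p$ at each large $R$.
\item It satisfies $pa_c^2\leq1/24$, since (M1) gives $pB\leq u(1-3u)/2$. Equality holds only for $J=Q=0$.
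\end{itemize}
Therefore $a_c(p)=a$ has exactly one solution $p_c$.

\medskip\noindent We have shown that \textit{for every $a>0$, $J$ and $Q$ there is exactly one critical point. For $p>p_c$ there is a single branch, with positive heat capacity. For $0<p<p_c$ there are exactly three branches, with heat capacities of signs $(+,-,+)$. Moreover $p_c\leq1/(24a^2)$, with equality only for $J=Q=0$.} The value found in \cite{GPS} is thus the largest in the whole family.

\bigskip\noindent\textbf{Free Energy Analysis:}

\medskip\noindent We compare the black hole states at fixed $T,J,Q,p$ through $F=M-TS$. For $p\geq p_c$ there is one state at each temperature. For $p<p_c$, let $T_-<T_+$ be the local minimum and maximum of $T$. The small, intermediate and large branches all exist for $T_-<T<T_+$. They satisfy $S_s<S_i<S_l$, and $dF/dT=-S$ on each.

\medskip\noindent The difference $F_i-F_s$ decreases to zero at $T_+$, and $F_i-F_l$ increases from zero at $T_-$. So the intermediate branch lies strictly above the other two. It follows that $F_l-F_s$ is positive at $T_-$ and negative at $T_+$. Its derivative is $S_s-S_l<0$, so it vanishes once. Hence \textit{each $p<p_c$ has exactly one transition, and it is a first order small-to-large transition.} In particular, there are no triple points, and no reentrant transitions as the temperature is varied.

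\bigskip\noindent\textbf{Critical Exponents:}

\medskip\noindent As in \cite{KM}, we use the pressure $P=3p/8\pi$ and the volume $V=(\partial M/\partial P)_{S,J,Q}=\frac{4\pi}{3}\partial_pm$. At the critical point $T'=T''=0$. There, eqs.~(\ref{TS}), (\ref{slope}), (\ref{third}) and (M3) give
\[
T'''>0,\qquad \partial_PT>0,\qquad \partial_PT'>0,\qquad V'>0 .
\]
The Jacobian of $(R,P)\mapsto(T,V)$ is $-V'\partial_PT\neq0$. Thus $P$ and $S$ are analytic in $\tau=T-T_c$ and $\omega=V-V_c$, and
\begin{gather*}
P-P_c=\kappa_1\tau-\kappa_2\,\tau\omega-\kappa_3\,\omega^3+O(\tau^2,\tau\omega^2,\omega^4),\\
\kappa_1=\frac1{\partial_PT}>0,\qquad \kappa_2=\frac{\partial_PT'}{V'(\partial_PT)^2}>0,\qquad \kappa_3=\frac{T'''}{6V'^3\,\partial_PT}>0 .
\end{gather*}
Analyticity of $S$ shows that $C_V$ is finite. Equality of pressures and Maxwell's rule give $\omega_{l,s}=\pm\sqrt{-\kappa_2\tau/\kappa_3}+O(\tau)$ for $\tau<0$. At $\omega=0$ the isothermal compressibility behaves as $1/(V_c\kappa_2\tau)$. On the critical isotherm $P-P_c\simeq-\kappa_3\omega^3$. Therefore, \textit{for all $a>0$, $J$ and $Q$,}
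\begin{equation}
(\alpha,\beta,\gamma,\delta)=\big(0,\tfrac12,1,3\big).
\end{equation}
The case $J=Q=0$ answers the question left open in \cite{KSC}.

\bigskip\noindent\textbf{Exact Coexistence Curve:}

\medskip\noindent Let $J=Q=0$. Maxwell's rule is algebraic for Reissner-Nordstr\"om-AdS black holes \cite{SS}, but here the entropy contains a logarithm. In the spirit of Lekner's solution for the van der Waals fluid \cite{Lekner}, we take the jump of this logarithm as the parameter of the curve.

\medskip\noindent Set $a=1$ for the moment. We write the two coexisting black holes as $r_{1,2}=\sinh\theta_{1,2}$ and $R_{1,2}=\cosh\theta_{1,2}$, and define
\[
\eta=\theta_2-\theta_1>0,\qquad c=\cosh\eta,\qquad \lambda=\eta\coth\frac\eta2,\qquad \xi=2r_1r_2 .
\]
Then $\cosh(\theta_1+\theta_2)=c+\xi$, and the addition formulas give
\begin{gather*}
R_1R_2=c+\frac\xi2,\qquad R_1^2+R_2^2=1+c(c+\xi),\qquad (r_1+r_2)^2=(c+1)(\xi+c-1),\\
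R_2-R_1=(r_1+r_2)\tanh\frac\eta2,\qquad S_2-S_1=\pi\big[(c+\xi)\sinh\eta+\eta\big].
\end{gather*}
Since $4\pi T=r_h/R^2+3pr_h$, the two temperatures agree if and only if
\begin{equation}
3p=\frac{r_1r_2-1}{R_1^2R_2^2},\qquad\text{and then}\qquad 4\pi T=\frac{r_1r_2(r_1+r_2)}{R_1^2R_2^2}.
\label{equalT}
\end{equation}
The free energies agree if and only if
\[
\tfrac12(R_2-R_1)\big[1+p(R_1^2+R_1R_2+R_2^2)\big]=T(S_2-S_1).
\]
We insert eq.~(\ref{equalT}) and multiply by $24R_1^2R_2^2/(R_2-R_1)$ to get
\[
3(\xi+2c)^2+(\xi-2)\big[2+2c+2c^2+(2c+1)\xi\big]=3\xi\big[(c+1)(c+\xi)+\lambda\big].
\]
After division by $c-1$, this is the quadratic $\xi^2+2\nu\xi-8c-4=0$. Its only positive root is
\begin{equation}
\xi=\sqrt{\nu^2+8c+4}-\nu,\qquad \nu=\frac{c^2-7c+3\lambda}{2(c-1)}.
\label{xi}
\end{equation}
Restoring $a$ in eq.~(\ref{equalT}), \textit{the coexistence curve is}
\begin{equation}
\frac{a^2}{l^2}=\frac{2(\xi-2)}{3(\xi+2c)^2},\qquad T=\frac{\xi\sqrt{(c+1)(\xi+c-1)}}{2\pi a\,(\xi+2c)^2},\qquad 0<\eta<\infty .
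\label{coex}
\end{equation}

\noindent Every $\eta>0$ gives a physical transition. At $\xi=2$ the quadratic equals $6(\lambda-c^2-c)/(c-1)$, which is negative because $\lambda=(c+1)\eta/\sinh\eta<c+1$. Hence $\xi>2$, so that $p>0$ and $\theta_1>0$. By the free energy analysis, two distinct states with equal $T$ and $F$ must be the small and large black holes at the transition. That pair is unique for each $p$, so eq.~(\ref{coex}) covers each $a/l\in(0,1/\sqrt{24})$ exactly once.

\medskip\noindent As $\eta\to0$ we have $\nu\to-2$ and $\xi\to6$. This is the critical point $a^2/l^2=1/24$, $T_c=3\sqrt3/(32\pi a)$. As $\eta\to\infty$ we have $\xi\to8$, $a/l\simeq1/c$ and $lT\to1/\pi$. The curve thus ends at the Hawking-Page temperature \cite{HP} when the regularization is removed.

\section{Constraints on Black Hole Merger}

\noindent We now let $N\geq2$ black holes of the family (\ref{b}) merge into one, all with the same $a$ and $l$. Their masses, spins and charges are arbitrary. These fix the radii $R_1\leq\dots\leq R_N$ through eq.~(\ref{mass}), independently of $a$. The initial objects are black holes for $0<a<R_1$. Since $S$ increases with $R$, the second law $S_f\geq\sum_iS_i$ is equivalent to
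\begin{equation}
A_f\geq K(a)\sum_iA_i,\qquad K(a)\equiv\frac{R_m^2}{\sum_iR_i^2},\qquad S(R_m)\equiv\sum_iS(R_i).
\label{K}
\end{equation}
Hawking's bound $K=1$ \cite{Hawking} is recovered as $a\to0$.

\medskip\noindent For given $J_f$ and $Q_f$, the bound on the final mass is eq.~(\ref{mass}) evaluated at $R_m$, or at the extremal radius if that is larger. It is a non-decreasing function of $K$, and strictly increasing for $J_f=Q_f=0$. It is therefore enough to study $K$.

\bigskip\noindent\textbf{Merger Constraints in AdS Spacetime:}

\medskip\noindent We put $R=a\cosh\theta$ and define
\[
\sigma(\theta)=\sinh\theta\cosh\theta+\theta,\qquad \psi(\theta)=\theta-\coth\theta .
\]
The function $\psi$ is increasing. It vanishes at $\theta_0\simeq1.1997$, the positive root of $\theta\tanh\theta=1$. Direct calculation from eq.~(\ref{TS}) gives
\begin{equation}
\frac S\pi=a^2\sigma=R^2\coth\theta+a^2\psi,\qquad \frac{dS}{\pi}=\coth\theta\;d(R^2)+\psi\;d(a^2).
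\label{euler}
\end{equation}
Differentiating the definition of $R_m$ at fixed $R_i$, we obtain
\begin{equation}
\frac{d(R_m^2)}{d(a^2)}=H\tanh\theta_m,\qquad H=\sum_i\Psi(\sigma_i)-\Psi\Big(\sum_i\sigma_i\Big).
\label{H}
\end{equation}
Here $\Psi$ is $\psi$ regarded as a function of $\sigma$, and $\sigma_i=\sigma(\theta_i)$.

\medskip\noindent The derivative $d\Psi/d\sigma=1/(2\sinh^2\theta)$ is positive and strictly decreasing. Hence $\partial H/\partial\sigma_i>0$ for each $i$. Each $\sigma_i$ is an increasing function of $R_i/a$, so $H$ strictly decreases with $a$ and strictly increases with each $R_i$. As $a\to0$ we have $H=(N-1)\log(R_1/a)+O(1)\to+\infty$. As $a\to R_1$ we have $H<\sum_{i<N}\Psi(\sigma_i)\to-\infty$. So $H$ changes sign exactly once.

\medskip\noindent Thus, \textit{for any masses, spins and charges, $K(a)$ increases strictly from $1$ to a single maximum at some $a_*<R_1$ and then decreases strictly. The position $a_*$ increases with each $R_i$.} This proves and extends both the maximum and its shift seen in the plots of \cite{KSC}.

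\medskip\noindent We next ask how high the maximum can be. By eq.~(\ref{euler}), $S$ is strictly concave in $R^2$. Jensen's inequality gives $\sum_iS(R_i)\leq NS(\bar R)$, where $\bar R^2=\sum_iR_i^2/N$, with equality only for equal radii. The largest $K$ therefore occurs for equal areas and $a=a_*$. Let $\bar\theta$ be the common value of the $\theta_i$ at that point. Then $(\bar\theta,\theta_m)$ is the unique positive solution of
\begin{equation}
\sigma(\theta_m)=N\sigma(\bar\theta),\qquad \psi(\theta_m)=N\psi(\bar\theta).
\label{system}
\end{equation}
With these relations, eq.~(\ref{euler}) reduces to $R_m^2\coth\theta_m=N\bar R^2\coth\bar\theta$. Hence \textit{every merger of $N$ black holes has}
\begin{equation}
K\leq C_N\equiv\frac{\coth\bar\theta}{\coth\theta_m},
\label{CN}
\end{equation}
\textit{with equality if and only if the initial areas are equal and $a=\bar R/\cosh\bar\theta$.} The constant $C_N$ depends on $N$ alone.

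\medskip\noindent Since $\psi(\theta_m)>\psi(\bar\theta)$, eq.~(\ref{system}) forces $\psi(\bar\theta)>0$. So $\bar\theta>\theta_0$ and $C_N<\coth\theta_0=\theta_0$. On the other hand, take $N$ equal black holes with $\theta_i=\theta_0$. Then $S_i=\theta_0\pi R_i^2$, while $S(R_m)/\pi R_m^2\to1$ as $N\to\infty$, so that $K\to\theta_0$. Therefore
\begin{equation}
1<C_N<\theta_0,\qquad \lim_{N\to\infty}C_N=\theta_0\simeq1.1997 .
\end{equation}

\begin{table}[h]
\centering
\caption{Values of the elementary functions that bracket the solution of eq.~(\ref{system}) for $N=2$.}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$\theta$ & 1.540 & 1.550 & 1.935 & 1.946\\ \hline
$\sigma$ & 6.9681 & 7.0882 & 13.9154 & 14.1931\\ \hline
$\psi$ & 0.4437 & 0.4557 & 0.8924 & 0.9043\\ \hline
$\coth\theta$ & 1.0963 & 1.0943 & 1.0426 & 1.0417\\ \hline
\end{tabular}
\label{t1}
\end{table}

\noindent For an equal area binary we use Table \ref{t1}. At $\theta_i=1.54$, the relation $\sigma(\theta_m)=2\sigma(\theta_i)$ gives $\theta_m>1.935$, and so $H<0$. At $\theta_i=1.55$ it gives $\theta_m<1.946$, and so $H>0$. The solution of eq.~(\ref{system}) thus has $1.54<\bar\theta<1.55$ and $1.935<\theta_m<1.946$. It follows that
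\begin{equation}
1.049<C_2<1.053 .
\label{C2}
\end{equation}

\noindent The position of the maximum in a general binary is set by the smaller black hole. By scaling, $a_*/R_1$ is an increasing function of $R_2/R_1$. The condition $H=0$ reads $\Psi(\sigma_1)=\Psi(\sigma_1+\sigma_2)-\Psi(\sigma_2)$. The right side is positive and less than $\sigma_1/(2\sinh^2\theta_2)$, which tends to zero as $R_2/R_1\to\infty$. We obtain the sharp range
\begin{equation}
0.41\simeq\frac1{\cosh\bar\theta}\ \leq\ \frac{a_*}{R_1}\ <\ \frac1{\cosh\theta_0}\simeq0.55 .
\end{equation}
Finally, $K\to R_2^2/(R_1^2+R_2^2)<1$ as $a\to R_1$. So the binary bound crosses Hawking's exactly once, at a value of $a$ between $a_*$ and $R_1$, and is weaker than Hawking's beyond it.

\bigskip\noindent\textbf{Merger Constraints in Flat Spacetime:}

\medskip\noindent The derivation of eqs.~(\ref{b}) and (\ref{TS}) also holds for $p=0$, and $l$ does not appear in eq.~(\ref{K}). All the merger results therefore carry over. For neutral black holes, $R^2=2M^2(1+\sqrt{1-\chi^2})$.

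\medskip\noindent For two non-spinning black holes of mass $M_i$, the second law gives $M_f\geq\sqrt{2K}\,M_i$. The largest fraction of the initial mass that can be radiated is $1-\sqrt{K/2}$. It equals $29.3\%$ at $a=0$, falls to about $27.5\%$ at $a\simeq0.82M_i$, and rises towards $50\%$ as $a\to2M_i$.

\medskip\noindent Eqs.~(\ref{CN}) and (\ref{C2}) also decide when the second law can constrain $a$. \textit{A binary merger with $A_f\geq1.053\,(A_1+A_2)$ satisfies the second law for every $a\in(0,R_1)$, whatever the masses, spins and charges.}

\medskip\noindent As an illustration, the central values reported for GW250114 are $M_1=32.2M_\odot$, $M_2=33.6M_\odot$, $M_f=62.7M_\odot$ and $\chi_f=0.68$ \cite{LVK}. Initial spins can only reduce the initial areas, so these values give $A_f/(A_1+A_2)\geq1.57$. They were inferred with general relativistic waveforms. Taken at face value, they show that the second law excludes no value of $a$ for which the two progenitors are black holes.

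\section{Discussions}

\noindent The first law extends the SV-AdS black hole of \cite{KSC} to non-zero spin and charge in only one way within the metrics (\ref{metric}). The resulting family always has a van der Waals phase diagram with a single mean-field critical point. The reason is that, wherever an instability can occur, the mass has a non-negative fourth derivative in the areal radius while the entropy has a negative one. In the static neutral case, the exact coexistence curve shows that the small-to-large transition is a continuous deformation of the Hawking-Page transition.

\medskip\noindent For mergers, the single maximum of the bound holds for any number of black holes with any masses, spins and charges. The maximum is low, however. For a binary, the regularization raises the required final area by less than $5.3\%$. The use of the second law to bound $a$, suggested in \cite{KSC}, would thus need an event with a smaller relative area increase than this.

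\medskip\noindent These conclusions rest on the thermodynamic framework of \cite{KSC}. We have not derived the two laws or the rotating metric from an action. An action for the static SV geometry can be constructed in pure gravity \cite{Mazza}, whereas a specific matter source can lead to different thermodynamics \cite{KST}. Our canonical ensemble contains only black hole states, and not the horizonless members of the family. The merger results use the normalization $S=0$ at $R=a$, but the phase structure does not depend on it. It would be interesting to find a theory whose rotating solutions realize eq.~(\ref{b}).

\section*{Appendix: Proof of (M1)--(M3)}

\noindent All three statements are invariant under a change of the unit of length. We may therefore set $R=1$ at the point considered, after differentiating. With the notation of eq.~(\ref{I}),
\[
w=1+v,\qquad w'=1-q+3u,\qquad w''=2q+6u,\qquad w'''=6u-6q,\qquad w''''=24q .
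\]
The function $h=m^2-w^2$ and its first four derivatives are $k(1+u)$, $-2k$, $6k$, $-24k$ and $120k$.

\bigskip\noindent\textbf{Proof of (M1):} Differentiating $m^2=w^2+h$ gives $mm'=ww'-k$ and $mm''+m'^2=ww''+w'^2+3k$. Therefore
\[
m(m'-m'')=w(1-3v)-4k-(w'^2-m'^2).
\]
If $m'>0$, then $m\geq w$ implies $m'\leq w'$, and so
\[
\varepsilon\leq\frac{w(1-3v)-4k}{ww'-k}.
\]
The denominator is positive and the numerator is $1-2v-3v^2-4k$. Hence $U\subset I$. On $U$ we have $0<1-3v\leq w'$, which gives
\[
\frac{w(1-3v)-4k}{ww'-k}\leq\frac{1-3u-3q}{1+3u-q}\leq\frac{1-3u}{1+3u}.
\]
The first inequality is strict if $k>0$ and the second if $q>0$. For $k=q=0$ every step is an equality.

\bigskip\noindent\textbf{Proof of (M2):} On $I$ we have
\begin{equation}
v\leq\frac13,\qquad k\leq\frac{(1+v)(1-3v)}4\leq\frac{1-2q}{4},\qquad 1+v\leq m\leq\frac43 .
\label{box}
\end{equation}
The last bound holds because $m^2\leq(1+v)^2(5-3v)/4$, which increases to $16/9$ on $[0,\frac13]$. Along with $m''''\geq0$, we shall prove
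\begin{equation}
\tfrac12+3u\leq m'\leq1+3u .
\label{mprime}
\end{equation}
For $J=0$ we have $m=w$, and both claims are immediate.

\medskip\noindent For $J\neq0$, let $D=m-w$ and write its $n$-th derivative as $(-1)^nk\,d_n$. Then $d_0=(1+u)/(m+w)$ and $m'=w'-kd_1$. Differentiating $D^2+2wD=h$ four times gives
\begin{align*}
m\,d_1&=1+w'd_0,\\
m\,d_2&=3+(w'+m')d_1-w''d_0,\\
m\,d_3&=12+3m'd_2-3w''d_1+w'''d_0,\\
m\,d_4&=60+4m'd_3-6w''d_2-3kd_2^2+4w'''d_1-w''''d_0 .
\end{align*}
We estimate these in turn, using eq.~(\ref{box}).
\begin{itemize}
\item We have $0<d_0\leq\frac12$ and $0<w'\leq1+3u$. So $0<md_1\leq\frac32(1+u)$, and $0<d_1\leq\frac32$.
\item It follows that $w'\geq m'\geq w'-\frac38(1-2q)=\frac58-\frac q4+3u$. This proves eq.~(\ref{mprime}).
\item Since $0\leq w''\leq2$, we have $2\leq md_2\leq6+9u\leq7(1+u)$. So $0<d_2\leq7$.
\item Next, $md_3\geq12-12q-27u+3m'd_2\geq3m'd_2$. So $d_3\geq\frac94m'd_2$.
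\item Eq.~(\ref{mprime}) gives $m'^2\geq6u$. Hence $4m'd_3-6w''d_2\geq(9m'^2-36u-12q)\,d_2\geq-84q$.
\end{itemize}
Inserting these bounds in the equation for $d_4$, we find
\[
m\,d_4\geq60-84q-147k-36q-12q\geq\frac{93}4-\frac{117}2\,q\geq\frac{15}4 .
\]
Therefore $m''''=24q+kd_4>0$.

\bigskip\noindent\textbf{Proof of (M3):} Let $Z=\partial_pm$. Eq.~(\ref{mass}) gives $mZ=R^4+Q^2R^2+pR^6+2J^2$. At $R=1$,
\[
mZ=w+\frac k2,\qquad mZ'=4+2q+6u-m'Z,\qquad mZ''=12+2q+30u-2m'Z'-m''Z .
\]
We have $(w+k/2)^2\geq m^2$, $m\geq w\geq1$ and $k\leq\frac14$, so $1\leq Z\leq\frac98$. Eq.~(\ref{mprime}) then gives $0<mZ'\leq\frac72+2q+3u$, so that $0<Z'\leq\frac72$. In particular $\partial_pm'>0$. On $U$ we also have $m''<m'$, and therefore
\[
m(Z''-Z')=8(1+3u)-2m'Z'+(m'-m'')Z\geq1+3u>0 .
\]
It follows that
\[
-m'^2\,\partial_p\varepsilon=m'Z''-m''Z'>(m'-m'')Z'>0 ,
\]
which completes the proof.

\begin{thebibliography}{99}
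\bibitem{Penrose} R. Penrose, Phys. Rev. Lett. 14, 57 (1965).
\bibitem{Bardeen} J. M. Bardeen, Proceedings of GR5, Tbilisi, p. 174 (1968).
\bibitem{Hayward} S. A. Hayward, Phys. Rev. Lett. 96, 031103 (2006).
\bibitem{SV} A. Simpson, M. Visser, JCAP 02 (2019) 042.
\bibitem{MFL} J. Mazza, E. Franzin, S. Liberati, JCAP 04 (2021) 082.
\bibitem{FLMSV} E. Franzin, S. Liberati, J. Mazza, A. Simpson, M. Visser, JCAP 07 (2021) 036.
\bibitem{KSC} N. Kumar, A. Srivastav, P. Channuie, arXiv:2511.21424 (2025).
\bibitem{GPS} S. Noori Gashti, B. Pourhassan, \.I. Sakall\i, arXiv:2605.26300 (2026).
\bibitem{AAF} F. Ahmed, A. Al-Badawi, M. Fathi, arXiv:2601.10469 (2026).
\bibitem{KSC2} N. Kumar, A. Srivastav, P. Channuie, arXiv:2604.13972 (2026).
\bibitem{CCK} M. M. Caldarelli, G. Cognola, D. Klemm, Class. Quantum Grav. 17, 399 (2000).
\bibitem{GKM} S. Gunasekaran, D. Kubiz\v{n}\'ak, R. B. Mann, JHEP 11 (2012) 110.
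\bibitem{CWL} P. Cheng, S.-W. Wei, Y.-X. Liu, arXiv:1603.08694 (2016).
\bibitem{RT} M. Reuter, E. Tuiran, arXiv:1009.3528 (2010).
\bibitem{FL} K. Falls, D. F. Litim, Phys. Rev. D 89, 084002 (2014).
\bibitem{CCIOY} C.-M. Chen, Y. Chen, A. Ishibashi, N. Ohta, D. Yamaguchi, arXiv:2204.09892 (2022).
\bibitem{BCCO} V. V. Bhatt, C.-Y. Chen, C.-M. Chen, N. Ohta, arXiv:2612.03716 (2026).
\bibitem{Hawking} S. W. Hawking, Phys. Rev. Lett. 26, 1344 (1971).
\bibitem{KM} D. Kubiz\v{n}\'ak, R. B. Mann, JHEP 07 (2012) 033.
\bibitem{SS} E. Spallucci, A. Smailagic, Phys. Lett. B 723, 436 (2013).
\bibitem{Lekner} J. Lekner, Am. J. Phys. 50, 161 (1982).
\bibitem{HP} S. W. Hawking, D. N. Page, Commun. Math. Phys. 87, 577 (1983).
\bibitem{LVK} A. G. Abac et al. (LIGO Scientific, Virgo and KAGRA Collaborations), Phys. Rev. Lett. 135, 111403 (2025).
\bibitem{Mazza} J. Mazza, arXiv:2608.02771 (2026).
\bibitem{KST} T. Karakasis, E. N. Saridakis, Z.-Y. Tang, arXiv:2603.10429 (2026).
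\end{thebibliography}

\end{document}
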